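\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Att}{\mathcal{A}}
\newcommand{\Man}{\mathcal{M}}
\newcommand{\Enc}{\mathcal{E}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\Bop}{\mathcal{B}}
\newcommand{\Lop}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Replicating chaotic dynamics from a single point sensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Latent models driven by point sensors can reproduce the Lyapunov exponents of a chaotic field. Williams, Kutz and Manohar demonstrated this numerically for the Kuramoto--Sivashinsky equation with $25$ sensors, and left open how many are needed as the attractor dimension grows. We prove that the number does not grow. On a domain of any length, one sensor at almost any position suffices for every ergodic measure, other than an equilibrium, whose leading Lyapunov exponents are at most double. From $r$ delayed readings of this sensor we obtain an $r$-dimensional latent state that determines the field almost surely, evolves autonomously, and carries exactly the leading $r$ exponents. Here $r$ can be any index above the Kaplan--Yorke dimension at which the spectrum has a gap. With no assumption on multiplicities, five randomly placed sensors suffice. For Kolmogorov flow at any Reynolds number, three randomly placed vorticity sensors suffice when the leading exponents are at most double. Neither the equation nor the form of the sensor is perturbed. The results concern exact measurements and the existence of the latent model, not its training.
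\end{abstract}

\noindent\textbf{Keywords:} sparse sensing $\cdot$ delay embedding $\cdot$ Lyapunov spectrum $\cdot$ observability $\cdot$ spatiotemporal chaos

%=====================================================================
\section{Introduction}
\label{sec:intro}

A chaotic field is usually measured at a few fixed locations, and a model of it must use the history of those measurements in place of spatial resolution. The number of active degrees of freedom increases with the size of the domain or the Reynolds number. It is therefore important to know whether the number of sensors must increase too, or whether a longer list of past readings can make up the difference.

The Lyapunov spectrum is a demanding test of such a model. Pathak et al.\ \cite{pathak} recovered the spectrum of the Kuramoto--Sivashinsky (KS) equation with a reservoir computer fed the whole field, and \"Ozalp et al.\ \cite{ozalp} recovered it from partial observations. Williams, Kutz and Manohar \cite{wkm} trained an echo state network on the latent state of a shallow recurrent decoder (SHRED). With $25$ random sensors and $60$ lags, they matched the leading KS exponents at domain lengths $22$ and $44$. They also modeled quasi-periodic Kolmogorov flow from $144$ sensors. Among the questions they leave open are the sensor budget for larger attractors and the extension to higher Reynolds numbers.

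Delay embedding theory does not answer these questions. Takens' theorem \cite{takens} and its fractal and probabilistic versions \cite{syc,bgs} apply to a typical function of the \emph{entire} state. So do the single determining functional of Kalantarov et al.\ \cite{kkz} and the theorem of \'Spiewak \cite{spiewak} on recovering Lyapunov exponents. Point sensors form a family with only one or two parameters, and this whole family could be exceptional. One can fix the observable and perturb the dynamics instead \cite{nv}, but then the equation is no longer the given one. Recent work on sparse sensing accordingly argues from generic embedding criteria \cite{frank} or takes delay observability as an assumption \cite{tong}.

For actual point sensors, the closest results are those of Foias and Kukavica \cite{fk} and Kukavica and Robinson \cite{kr}. They show that time series at four suitably placed points distinguish all states on the KS attractor. They do not treat Lyapunov exponents, which an injective map need not preserve. For the two-dimensional Navier--Stokes equations, the classical sensor counts grow with the Grashof number \cite{jt} or the attractor dimension \cite{fr}.

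We show that, for states typical of an ergodic measure, the sensor budget is controlled by the multiplicities of the Lyapunov exponents and not by the dimension. We obtain three results.
\begin{itemize}
\item \textbf{One sensor for the KS equation.} At every domain length, one sensor determines the state and the leading Lyapunov exponents, provided these exponents are at most double and the measure is not an equilibrium. The latent state has one coordinate per exponent.
\item \textbf{An unconditional bound.} Five randomly placed sensors do the same for every ergodic measure of the KS equation, at every domain length.
\item \textbf{Kolmogorov flow at any Reynolds number.} If the leading exponents have multiplicity at most $m$, and $m_0$ of them vanish, then $\max(m,m_0+1)$ randomly placed sensors suffice. For $m\le2$, three are enough.
\end{itemize}

Section~\ref{sec:methods} defines the latent model, and Section~\ref{sec:systems} lists the known properties of the two equations that we use. Section~\ref{sec:results} states and proves the theorems. Section~\ref{sec:discussion} describes their limits, and Appendix~\ref{app:coding} supplies one technical proof.

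%=====================================================================
\section{Methods}
\label{sec:methods}

\subsection{Problem statement and notation}

The state is a scalar field $u$ in the space $H$ of mean-zero $L^2$ functions on a circle or two-dimensional torus $\Omega$. It evolves under a semiflow $\Phi_t$ with global attractor $\Att$, and we write $u(x,t)=(\Phi_tu)(x)$. Long-time statistics are described by an ergodic invariant probability measure $\mu$ on $\Att$. We call $\mu$ an equilibrium if it is a point mass.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the Lyapunov exponents of $\mu$, and let $d_\mu$ be the infimum of the Hausdorff dimensions of sets of full measure. A latent dimension $r$ is \emph{admissible} if
\begin{equation}
r>d_\mu\qquad\text{and}\qquad 0\ge\lambda_r>\lambda_{r+1}.
\end{equation}
Since $d_\mu$ is at most the Kaplan--Yorke dimension $D_{KY}$ \cite{led,er}, every $r>D_{KY}$ with $\lambda_r>\lambda_{r+1}$ is admissible. We write $H_r(u)$ for the $r$-dimensional sum of the Oseledets spaces of $\lambda_1,\dots,\lambda_r$. The largest multiplicity among these exponents is $m$, and the number that vanish is $m_0\le m$.

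Sensors at positions $s=(s_1,\dots,s_p)\in\Omega^p$ produce the \emph{record}
\begin{equation}
Y_s(u)(t)=\big(u(s_1,t),\dots,u(s_p,t)\big),\qquad t\in\Rb .
\end{equation}
The record of a perturbation $w\in H_r(u)$ is defined in the same way from the linearized solution $w(\cdot,t)=d\Phi_t(u)w$. We say that $s$ \emph{observes the state} if $Y_s$ is injective on a Borel set of full measure. It \emph{observes} a family of subspaces $V(u)\subset H_r(u)$ if, for almost every $u$, no nonzero $w\in V(u)$ has zero record.

\subsection{Encoder and latent time stepper}

Fix a window length $T>0$. Given lags and weights $\theta_j=(\tau_j,c_j)\in(0,T)\times\Rb^p$, define
\begin{equation}
\Enc(u)=\big(c_j\cdot Y_s(u)(\tau_j)\big)_{j=1}^r\in\Rb^r .
\label{eq:enc}
\end{equation}
This is a linear function of the sensor window, labeled by the state $u$ at the start of the window. For one sensor it consists of $r$ rescaled readings.

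Suppose $\Enc$ is injective on a set of full measure. It then has a Borel inverse $\Dec$ there, and the field at the end of the window is $\Phi_T\Dec(z)$. For any step $\Delta t>0$, the latent states $z_k=\Enc(\Phi_{k\Delta t}u)$ almost surely obey
\begin{equation}
z_{k+1}=F(z_k),\qquad F=\Enc\circ\Phi_{\Delta t}\circ\Dec .
\end{equation}

\subsection{Lyapunov spectrum of the latent dynamics}

Let $O(u)$ be the restriction of $d\Enc(u)$ to $H_r(u)$. When it is invertible, encoded perturbations in the leading $r$ directions obey the closed recursion $\delta z_{k+1}=J(z_k)\,\delta z_k$, where
\begin{equation}
J(z)=O(\Phi_{\Delta t}u)\,d\Phi_{\Delta t}(u)\,O(u)^{-1},\qquad u=\Dec(z).
\label{eq:J}
\end{equation}
This $r\times r$ matrix is the Jacobian of decoding, stepping and encoding, when the decoder is continued near $z$ along $u+H_r(u)$. When $r$ is the dimension of an inertial manifold, Section~\ref{sec:forecast} realizes $F$ and $J$ together by a single smooth map, outside a set of arbitrarily small measure.

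\begin{definition}
The sensors $s$ \emph{replicate $r$ exponents} if the following hold for every $T>0$, almost every $(\theta_1,\dots,\theta_r)$ and every $\Delta t>0$.
\begin{enumerate}
\item[(i)] $\Enc$ is injective on a Borel set of full $\mu$-measure.
\item[(ii)] $O(u)$ is invertible for $\mu$-almost every $u$.
\item[(iii)] For $i=1,\dots,r$, the $i$th singular value satisfies
\begin{equation}
\frac1{K\Delta t}\ln\sigma_i\big(J(z_{K-1})\cdots J(z_0)\big)\longrightarrow\lambda_i
\quad\text{in $\mu$-probability as }K\to\infty .
\label{eq:spectrum}
\end{equation}
\end{enumerate}
\end{definition}

%=====================================================================
\section{Model systems}
\label{sec:systems}

\subsection{Kuramoto--Sivashinsky equation}

On $\Omega=\Rb/L\mathbb{Z}$, the KS equation and its linearization are
\begin{align}
u_t+uu_x+u_{xx}+u_{xxxx}&=0,\label{eq:ks}\\
w_t+(uw)_x+w_{xx}+w_{xxxx}&=0.\label{eq:lin}
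\end{align}
Shifts $g=(a,b)\in\Rb^2$ act on $\Att$ by $(gu)(x,t)=u(x+a,t+b)$. Their generators $u_x$ and $u_t$ solve \eqref{eq:lin}. The expanding and contracting components of these two vector fields have stationary norms, so they vanish almost surely. Thus $u_x$ and $u_t$ lie in the Oseledets space of the exponent zero, and symmetry alone normally forces $m_0\ge2$.

\subsection{Kolmogorov flow}

On $\Omega=(\Rb/2\pi\mathbb{Z})^2$, the state $u$ is the vorticity. It satisfies
\begin{equation}
u_t+\mathbf{v}\cdot\nabla u=Re^{-1}\Delta u-k_f\cos(k_fx_2),
\end{equation}
where $\mathbf v$ is the mean-zero incompressible velocity with curl $u$. The Reynolds number $Re>0$ and the integer $k_f\ge1$ are arbitrary.

\subsection{Known properties}

We use the following published facts. The first three hold for both systems.
\begin{enumerate}
\item[(P1)] \emph{Attractor and smoothing} \cite{temam,henry,cees1}. The set $\Att$ is compact with finite box-counting dimension, and $\Phi_t$ is a continuous flow on it. For $t>0$, the map $\Phi_t$ is smooth on $H$ with compact injective derivative. Each space-time derivative of $u(x,t)$ is a Lipschitz function of $u\in\Att$, uniformly in $x$ and in $t$ from a compact subset of $(0,\infty)$.
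\item[(P2)] \emph{Analyticity} \cite{henry,ft,cees2}. Solutions on $\Att$, and linearized solutions along them defined for all time, are real analytic in $(x,t)$. For KS they extend holomorphically to a fixed strip around the real $x$ axis. There, solutions on $\Att$ are uniformly bounded, and linearized solutions grow at most exponentially as $t\to+\infty$.
\item[(P3)] \emph{Multiplicative ergodic theorem} \cite{ruelle,lianlu}. The exponents can accumulate only at $-\infty$. Each finite exponent has a finite-dimensional, measurable, invariant Oseledets space, whose nonzero vectors have that rate as $t\to\pm\infty$. The sum of the first few spaces has a closed invariant complement, on which $\|d\Phi_t\|$ grows at the rate of the next exponent.
\item[(P4)] \emph{Inertial manifolds for KS} \cite{temam,rt,zelik}. For arbitrarily large $N$, the set $\Att$ lies in a normally hyperbolic $C^1$ inertial manifold $\Man$ of dimension $N$. In particular $\lambda_N>\lambda_{N+1}$ and $T_u\Man=H_N(u)$ almost everywhere. We take $N$ large enough to be admissible.
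\end{enumerate}

%=====================================================================
\section{Results}
\label{sec:results}

\begin{theorem}\label{thm:ks}
Consider the KS equation with any $L>0$. Let $\mu$ be ergodic and let $r$ be admissible.
\begin{enumerate}
\item[(a)] If $\mu$ is not an equilibrium and $m\le2$, then one sensor at almost any position replicates $r$ exponents.
\item[(b)] In all cases, five sensors at almost any positions replicate $r$ exponents.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:kol}
Consider Kolmogorov flow with any $Re$ and $k_f$. Let $\mu$ be ergodic and let $r$ be admissible. If $p\ge\max(m,m_0+1)$, then $p$ sensors at almost any positions replicate $r$ exponents.
\end{theorem}

At $L=22$, Cvitanovi\'c et al.\ \cite{cds} report the mean-zero spectrum
\[
0.048,\ 0,\ 0,\ -0.003,\ -0.189,\ -0.256,\ -0.290,\ -0.310,\ -1.963,\ \dots
\]
For a measure with this spectrum, Theorem~\ref{thm:ks}(a) applies with $r=8$, the latent dimension used in \cite{wkm}. Eight readings of one sensor then take the place of $25\times60$ readings. Table~\ref{tab:budget} lists the other cases.

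\begin{table}[!ht]
\centering
\begin{tabular}{llccl}
\toprule
System & Result & Sensors & Readings per state & Range\\
\midrule
KS & \cite{wkm}, numerical & $25$ & $1500$ & $L=22,44$\\
KS & Theorem~\ref{thm:ks}(a) & $1$ & $r$ & all $L$, $m\le2$, no equilibria\\
KS & Theorem~\ref{thm:ks}(b) & $5$ & $5r$ & all $L$\\
\midrule
Kolmogorov & \cite{wkm}, numerical & $144$ & $14400$ & $Re=30$, no spectrum\\
Kolmogorov & Theorem~\ref{thm:kol} & $3$ & $3r$ & all $Re$, $m\le2$\\
\bottomrule
\end{tabular}
\caption{Sensor budgets. The numerical entries refer to trained networks, and the theorems to exact latent models.}
\label{tab:budget}
\end{table}

Equilibria must be excluded in Theorem~\ref{thm:ks}(a), since at $u=0$ a sensor at $s$ misses the mode $\sin(2\pi(x-s)/L)$. Exceptional positions can also occur, since odd solutions vanish at $x=0$. If $\mu$ is translation invariant, however, all positions are equivalent and every position works.

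Section~\ref{sec:latent} reduces both theorems to observing $H_r$ and observing the state. Section~\ref{sec:tangent} treats the first task, and Sections~\ref{sec:recon} and~\ref{sec:one} treat the second. Throughout, $C$ denotes a constant that may change from line to line.

\subsection{From sensor records to a latent state}
\label{sec:latent}

Passing from a whole record to finitely many readings follows a known pattern \cite{fr,kr,sontag}, here in the almost-sure form of \cite{bgs}. We give the details because the following observation is needed again later.

Let $\psi\not\equiv0$ be real analytic on a connected domain, with $\psi(\theta)=0$. The zero has finite order. Hence there are a multi-index $\alpha$, a coordinate $i$, a closed rational box $S$ and an integer $k$ such that
\begin{equation}
\theta\in S,\qquad \partial^\alpha\psi(\theta)=0,\qquad|\partial_i\partial^\alpha\psi|\ge1/k\ \text{ on }S .
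\end{equation}
We call $(\alpha,i,S,k)$ a \emph{type} of the zero. There are countably many types.

\begin{lemma}\label{lem:zeros}
Let $\psi_v$ be nonzero analytic functions whose derivatives are Lipschitz in $v$, uniformly on compact sets. As $v$ ranges over a set of diameter $\eta$, all zeros of a given type lie in a set of volume at most $C\eta$. The constant depends only on the type and the Lipschitz bounds.
\end{lemma}

\begin{proof}
Fix one $v$ for which $\psi_v$ has a zero of this type. All the zeros in question lie in $\{\theta\in S:|\partial^\alpha\psi_v(\theta)|\le C\eta\}$. This set meets each line in direction $i$ in length at most $2kC\eta$.
\end{proof}

\begin{proposition}\label{prop:latent}
If $r$ is admissible and $s$ observes both the state and $H_r$, then $s$ replicates $r$ exponents.
\end{proposition}

\begin{proof}
(i) Choose a $\sigma$-compact set $X$ of full measure on which $Y_s$ is injective and whose $r$-dimensional Hausdorff measure is zero. Fix $u\in X$. For $v\in X\setminus\{u\}$, the analytic function $\psi_v(\tau,c)=c\cdot(Y_s(v)-Y_s(u))(\tau)$ is nonzero on $(0,T)\times\Rb^p$. We have $\Enc(v)=\Enc(u)$ exactly when $\theta_1,\dots,\theta_r$ are all zeros of $\psi_v$.

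Fix the types of these $r$ zeros and cover $X\setminus\{u\}$ by sets of diameters $\eta_l$. By Lemma~\ref{lem:zeros}, the corresponding parameters have volume at most $C\sum_l\eta_l^r$, which can be made arbitrarily small. So for almost all parameters, no other point of $X$ has the same code as $u$. The set of pairs (parameters, $u$) for which this fails is $\sigma$-compact, and Fubini's theorem gives (i).

(ii) For almost every $u$, a basis $w_1,\dots,w_r$ of $H_r(u)$ has linearly independent records. The functions $\phi_i(\tau,c)=\sum_lc^{(l)}w_i(s_l,\tau)$ are therefore independent, and $\det[\phi_i(\theta_j)]$ is a nonzero analytic function of the parameters. It vanishes only on a null set, and Fubini's theorem gives (ii).

(iii) The product in \eqref{eq:spectrum} equals $O(\Phi_{K\Delta t}u)\,d\Phi_{K\Delta t}(u)\,O(u)^{-1}$. By (P3), the singular values of the middle factor on $H_r(u)$ grow at rates $\lambda_1,\dots,\lambda_r$. The laws of $\ln\|O(\Phi_{K\Delta t}u)^{\pm1}\|$ do not depend on $K$, so the outer factors contribute $o(K)$ in probability.
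\end{proof}

\subsection{Observation of the Lyapunov directions}
\label{sec:tangent}

A time-invariant linear system is observable when each of its eigenspaces is \cite{hautus}. Oseledets spaces play the same role here.

\begin{lemma}\label{lem:hautus}
If $s$ observes each Oseledets space in $H_r$, then it observes $H_r$. In particular, almost every set of $p\ge m$ sensors observes $H_r$.
\end{lemma}

\begin{proof}
The perturbations with zero record form a measurable invariant subspace of $H_r(u)$, whose dimension is almost surely constant. On $H_r$, the norm of $d\Phi_1$ is bounded and its log-determinant is integrable, so the logarithm of the norm of its inverse is integrable too. The two-sided Oseledets theorem therefore applies to the subspace. If the subspace is nontrivial, it contains a nonzero vector with a single exponential rate as $t\to\pm\infty$. Such a vector lies in one Oseledets space, contrary to the hypothesis.

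For the last assertion, evaluation at almost any $p$ points is injective on a given space of analytic functions of dimension at most $p$. Apply this to each Oseledets space and use Fubini's theorem.
\end{proof}

Because KS normally has a double zero exponent, this lemma does not reach one sensor. The missing ingredient is a rigidity property of \eqref{eq:lin}. Its proof uses the classical pole balance $u\sim120(x-x_0)^{-3}$ from the Painlev\'e analysis of KS \cite{cm}.

\begin{lemma}\label{lem:ratio}
Suppose $u\in\Att$ is a KS solution that is not an equilibrium. Let $w_1,w_2$ be linearly independent solutions of \eqref{eq:lin} defined for all time. Then $w_1(s,\cdot)$ and $w_2(s,\cdot)$ are linearly independent for all but finitely many $s\in\Omega$.
\end{lemma}

\begin{proof}
Otherwise $w_1\partial_tw_2-w_2\partial_tw_1$ vanishes for infinitely many $x$ and all $t$, and hence identically. Writing $w=w_1$, we obtain $w_2=c(x)w$, where $c$ is nonconstant, periodic and meromorphic in the strip of (P2). We show that this forces $u_t=0$.

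\emph{Step 1: $w$ solves an equation with time-independent coefficients.} Subtract $c$ times \eqref{eq:lin} for $w$ from \eqref{eq:lin} for $cw$, and divide by $c'$. This gives
\begin{equation}
uw=-\Bop w,\qquad
\Bop=4\partial_x^3+\frac{6c''}{c'}\partial_x^2+\Big(\frac{4c'''}{c'}+2\Big)\partial_x+\frac{c''''+c''}{c'} .
\label{eq:uw}
\end{equation}
Substitution in \eqref{eq:lin} eliminates $u$:
\begin{equation}
w_t=\Lop w,\qquad \Lop=-\partial_x^4-\partial_x^2+\partial_x\Bop=3\partial_x^4+\text{lower-order terms}.
\end{equation}
The sign of the leading term has changed, so this equation is parabolic backward in time.

\emph{Step 2: $w$ is an exponential polynomial in $t$.} Choose a line $\operatorname{Im}x=\text{const}$ in the strip that avoids the poles of the coefficients. On periodic $L^2$ functions on this line, $-\Lop$ generates a compact analytic semigroup, and $w(t)=e^{-t'\Lop}w(t+t')$ for $t'\ge0$. By (P2), $\|w(t)\|\le Ce^{\gamma t}$ for $t\geq0$ and some $\gamma$. Let $\Pi$ be the finite-rank spectral projection of $\Lop$ for the eigenvalues with real part at most $\gamma+1$. Then $\|e^{-t'\Lop}(1-\Pi)\|\le Ce^{-(\gamma+1)t'}$, and letting $t'\to\infty$ gives $(1-\Pi)w(t)=0$.

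Thus $w$ solves a finite-dimensional linear system with constant coefficients. By continuation from the line to the strip,
\begin{equation}
w(x,t)=\sum_{\zeta,j}\varphi_{\zeta j}(x)\,t^je^{\zeta t},
\label{eq:exppoly}
\end{equation}
a finite sum with nonzero holomorphic coefficients. This defines $w$ for complex $t$. Moreover $w(\cdot,t)\not\equiv0$ for every $t\in\Cb$, since a matrix exponential is invertible.

\emph{Step 3: $u$ is entire in $t$.} Let $U$ be a small disc, centered on the real axis, in which $\Bop$ has no poles and no $\varphi_{\zeta j}$ vanishes. The formula $u=-\Bop w/w$ continues $u$ to a meromorphic solution of \eqref{eq:ks} on $U\times\Cb$. Suppose it has a polar curve. This curve lies in $\{w=0\}$, so by Step~2 it has no component $t=\text{const}$. Near a generic point it is a graph $x=x_0(t)$. With $\xi=x-x_0(t)$, we have
\[
u=a\,\xi^{-k}+\cdots,\qquad w=e\,\xi^{n}+\cdots,
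\]
where $k,n\ge1$ are integers and $a(t),e(t)\neq0$.

In \eqref{eq:ks}, the terms $u_{xxxx}$ and $uu_x$ have poles of orders $k+4$ and $2k+1$, while the others have order at most $k+2$. Cancellation requires $k=3$ and $360a-3a^2=0$, so $a=120$. The coefficient of $\xi^{n-3}$ in \eqref{eq:uw} now gives
\[
120=-4n(n-1)(n-2)\le0,
\]
which is false. Hence $u$ is holomorphic on $U\times\Cb$.

\emph{Step 4: $u$ is constant in $t$.} Fix $x\in U$. The entire function $u(x,\cdot)$ is a quotient of entire functions of order at most one, so it has order at most one. On every ray from the origin, apart from finitely many, a single term of \eqref{eq:exppoly} dominates. Since $\Bop w$ involves only the same functions $t^je^{\zeta t}$, the quotient is bounded on these rays. Choose such rays dividing the plane into sectors of opening less than $\pi$. The Phragm\'en--Lindel\"of and Liouville theorems show that $u(x,\cdot)$ is constant. By analyticity $u_t\equiv0$, a contradiction.
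\end{proof}

\begin{proposition}\label{prop:tangent}
For KS, almost every set of four sensors observes $H_r$. If $\mu$ is not an equilibrium and $m\le2$, then almost every single sensor does.
\end{proposition}

\begin{proof}
The second assertion follows from Lemmas~\ref{lem:hautus} and~\ref{lem:ratio} and Fubini's theorem.

For the first, the number four comes from the order of the equation, as in \cite{fk}. Fix $u$ and a basis of $H_r(u)$. The Gram determinant of their records on $0\le t\le1$ is analytic in $s\in\Omega^4$. By Fubini's theorem it suffices to show that it is not identically zero. If it were, then for each $h>0$ some unit vector in $H_r(u)$ would have zero record at $(0,h,2h,3h)$. Letting $h\to0$ along a subsequence and using Rolle's theorem, we obtain a unit vector $w$ with $\partial_x^jw(0,t)=0$ for $j\le3$ and $0\le t\le1$. By \eqref{eq:lin},
\[
\partial_x^{j+4}w=-\partial_t\partial_x^jw-\partial_x^{j+2}w-\partial_x^{j+1}(uw),
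\]
so all spatial derivatives vanish at $x=0$. Thus $w=0$, a contradiction.
\end{proof}

\subsection{Reconstruction from a few sensors}
\label{sec:recon}

Observing perturbations does not prevent two distant states from having the same record. With an inertial manifold, one further sensor removes this ambiguity.

\begin{proposition}\label{prop:five}
For KS, almost every set of five sensors observes the state.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:tangent} and (P4), almost every choice of the first four sensors observes $T_u\Man$. Let $X\subset\Att$ be the set of points at which some finite list of their readings has injective differential on $\Man$. This set is relatively open and has full measure. The record is locally injective on $X$, so a given $u\in X$ shares it with at most countably many $v\in X$. Each such $v\neq u$ agrees with $u$, at time zero, at only finitely many points of $\Omega$. Almost every fifth sensor therefore separates $u$ from all of them, and Fubini's theorem finishes the proof.
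\end{proof}

The sharper bounds need a different idea. If two solutions agree at a sensor for all time, then accurate knowledge of the pair locates that sensor accurately. A coarse description of a trajectory over $n$ steps determines the state to exponential accuracy, except along the neutral directions. But the sensor does not move, so this description can contain only $o(n)$ information about its position. The ambiguity must therefore be carried by the neutral directions.

Assume that $\mu$ is not an equilibrium, since otherwise the state is trivially observed. Choose $t_0>0$ such that $f=\Phi_{t_0}$ is ergodic, which excludes only countably many values. For a partition $\mathcal Q$ of $\Att$, the \emph{itinerary} $Q_n(v)$ is the list of cells containing $f^{-n}v,\dots,f^nv$.

\begin{lemma}\label{lem:coding}
There are a countable partition $\mathcal Q$ of finite entropy, a Borel set $\Gamma$ with $\mu(\Gamma)>0$, a measurable function $n_1:\Gamma\to\mathbb N$, and constants $C,\kappa>0$ with the following properties. Put $\eta_n=e^{-\kappa n}$, and let $v\in\Gamma$, $n\ge n_1(v)$ and $Q_n(v')=Q_n(v)$.
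\begin{enumerate}
\item[(a)] $\|v'-v\|\le6\|\pi(v'-v)\|+C\eta_n$, where $\pi$ is a fixed bounded operator of rank $m_0$.
\item[(b)] For KS, suppose that the generators $v_x,v_t$ almost surely form a basis of the zero-exponent space. Then some shift $g$ satisfies $|g|\le C\|v'-v\|$ and $\|gv'-v\|\le C\eta_n$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:coding}. To use the lemma, draw $s$ uniformly from $\Omega^p$ and, independently, $u$ from $\mu$. Let $v$ be a conditionally independent copy of $u$ given $(s,Y_s(u))$. Then $Y_s(v)=Y_s(u)$ almost surely, and $(s,v)$ has the same law as $(s,u)$. Since $f$ only shifts a record in time, the joint law $\Pb$ is invariant under $(s,u,v)\mapsto(s,fu,fv)$.

If $u=v$ almost surely, then $u$ is a measurable function of $(s,Y_s(u))$, and almost every $s$ observes the state. The event $\{u\ne v\}$ is invariant, and the orbit of $v$ almost surely visits $\Gamma$. It is therefore enough to prove that
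\begin{equation}
G_0=\{u\neq v,\ v\in\Gamma\}
\end{equation}
has probability zero.

\begin{lemma}\label{lem:info}
Let $G$ be a Borel event with $\Pb(G)>0$, and put
\[
S_n(u,Q)=\{s:\ (s,u,v)\in G\text{ for some $v$ with }Q_n(v)=Q\}.
\]
Then $\sup_{u,Q}\operatorname{vol}S_n(u,Q)$ does not decay exponentially in $n$.
\end{lemma}

\begin{proof}
Write $\mathsf H$ for entropy and $I$ for mutual information, and let $\xi_k$ be the cell containing $f^kv$. The $\sigma$-algebras generated by $u$ and by $(s,u)$ are invariant. The entropy rates of $(\xi_k)$ conditional on them are therefore $\mathsf H(\xi_0\mid\xi_{<0},u)$ and $\mathsf H(\xi_0\mid\xi_{<0},u,s)$, both finite. For any finite-valued function $\bar s$ of $s$, stationarity and the chain rule give
\[
n\,I(\bar s;\xi_0\mid\xi_{<0},u)=I(\bar s;\xi_0,\dots,\xi_{n-1}\mid\xi_{<0},u)\le\mathsf H(\bar s)
\quad\text{for all }n.
\]
Hence $I(\bar s;\xi_0\mid\xi_{<0},u)=0$. Refining $\bar s$ to $s$ shows that the two entropy rates are equal. As $s$ and $u$ are independent,
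\begin{equation}
I\big(s;\,u,Q_n(v)\big)=\mathsf H(Q_n(v)\mid u)-\mathsf H(Q_n(v)\mid u,s)=o(n).
\label{eq:info}
\end{equation}

The event $\{s\in S_n(u,Q)\}$ is a projection of a Borel set, so it is universally measurable. It has probability at least $\Pb(G)$ under the joint law of $s$ and $(u,Q_n(v))$. If the volumes were at most $Ce^{-\gamma n}$ with $\gamma>0$, its probability under the product of the marginals would be at most $Ce^{-\gamma n}$. The data-processing inequality would then give $I(s;u,Q_n(v))\ge\Pb(G)\gamma n-C$, contradicting \eqref{eq:info}.
\end{proof}

\begin{proposition}\label{prop:neutral}
For either system, almost every set of $p>m_0$ sensors observes the state.
\end{proposition}

\begin{proof}
Suppose $\Pb(G_0)>0$. Almost surely on $G_0$, the analytic function $u(\cdot,1)-v(\cdot,1)$ is nonzero and vanishes at $s_1,\dots,s_p$. Pass to an event $G\subset G_0$ of positive probability on which the types of these zeros are fixed and $n_1(v)$ is bounded.

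Fix $u$ and an itinerary $Q$, with $n$ large. By Lemma~\ref{lem:coding}(a), the relevant states $v$ are covered by $C\eta_n^{-m_0}$ sets of diameter $C\eta_n$. On each of these, Lemma~\ref{lem:zeros} confines each $s_i$ to a set of volume $C\eta_n$. Thus $\operatorname{vol}S_n(u,Q)\le C\eta_n^{p-m_0}$ uniformly in $u$ and $Q$, contradicting Lemma~\ref{lem:info}.
\end{proof}

\subsection{Reconstruction from one sensor}
\label{sec:one}

For KS with $m_0=2$, Proposition~\ref{prop:neutral} asks for three sensors. When the two neutral directions are shifts, we can identify the remaining ambiguity and exclude it.

\begin{proposition}\label{prop:one}
For KS, if $\mu$ is not an equilibrium and $m_0\le2$, then almost every single sensor observes the state.
\end{proposition}

\begin{proof}
By ergodicity, $v_x$ and $v_t$ are either almost surely dependent or almost surely independent. In the first case $v(x,t)=v(x-ct,0)$ for a single constant $c\ne0$, and any sensor records the whole profile. We may therefore assume independence, so that Lemma~\ref{lem:coding}(b) applies.

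Take $p=1$ and suppose $\Pb(G_0)>0$. Almost surely, $u$ and $v$ lie in the support of $\mu$, and their time averages of continuous functions converge to the $\mu$-averages. By Lemma~\ref{lem:ratio}, $v_x(s,\cdot)$ and $v_t(s,\cdot)$ are almost surely independent. Take the first pair of rationals $t_1,t_2\in(1,2)$, in a fixed enumeration, for which the matrix with rows $(v_x(s,t_i),v_t(s,t_i))$ is invertible. The implicit function theorem gives a unique analytic germ $g(x)=(a(x),b(x))$ with $g(s)=0$ and
\begin{equation}
u(x,t_i)=v\big(x+a(x),\,t_i+b(x)\big),\qquad i=1,2 .
\end{equation}

Define the covariances
\[
A(x)=\int w_x(x,0)\,w_t(x,0)\,d\mu(w),\qquad B(x)=\int w_t(x,0)^2\,d\mu(w),
\]
which are analytic by (P2). For rational $t\in(1,2)$, put
\begin{align*}
\Theta^1_t(x,u,v)&=u(x,t)-v(x,t),\\
\Theta^2_t(x,u,v)&=B(x)\big(u_x+v_x\big)(x,t)-2A(x)\,v_t(x,t).
\end{align*}

\emph{Step 1: identities at the sensor continue along $g(x)$.} Let $\Theta$ be one of these functions, and suppose $\Theta(s,u,v)=0$ almost surely on $G_0$. We claim that, almost surely on $G_0$,
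\begin{equation}
\Theta\big(x,u,g(x)v\big)=0\quad\text{for all $x$ near }s .
\label{eq:continue}
\end{equation}

Where this fails, the left side has a zero of finite order at $s$. For $(x,g)$ near $(s,0)$, invertibility of the matrix above also gives $|g-g(x)|\le C\sum_i|\Theta^1_{t_i}(x,u,gv)|$. Combining the two facts, there is an integer $k\ge2$ such that
\begin{equation}
|x-s|^k\le k\Big(|\Theta(x,u,gv)|+\sum_{i=1}^2|\Theta^1_{t_i}(x,u,gv)|\Big)
\quad\text{whenever }|x-s|,\,|g|\le1/k .
\label{eq:loj}
\end{equation}
If the claim is false, choose $G\subset G_0$ of positive probability on which \eqref{eq:loj} holds with fixed $k,t_1,t_2$ and on which $n_1(v)$ is bounded. We may require that $\Theta$ and both $\Theta^1_{t_i}$ vanish at every point of $G$. We may also confine $s$ and $v$ to sets of diameter as small as we like.

Take $(s,u,v),(s',u,v')\in G$ with $Q_n(v)=Q_n(v')$ and $n$ large. Lemma~\ref{lem:coding}(b) gives $|g|\le1/k$ with $\|gv'-v\|\le C\eta_n$. By (P1), the fields $(-g)v$ and $v'$, and their first derivatives, differ by at most $C\eta_n$ at times in $(1,2)$. Applying \eqref{eq:loj} at $(s',-g)$ gives $|s'-s|^k\le C\eta_n$. Each $S_n(u,Q)$ therefore has exponentially small diameter. This contradicts Lemma~\ref{lem:info} and proves \eqref{eq:continue}.

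Applying \eqref{eq:continue} to all the $\Theta^1_t$ and using analyticity, we find that almost surely on $G_0$,
\begin{equation}
u(x,t)=v\big(x+a(x),\,t+b(x)\big)\quad\text{for $x$ near $s$ and all }t .
\label{eq:warp}
\end{equation}

\emph{Step 2: the change of variables reverses space.} Let $\mathcal V_l$ be the space of constant-coefficient differential operators in $(x,t)$ of order at most $l\ge1$. Equip it with the semidefinite form
\[
\langle D,D'\rangle=\int(Dw)(s,0)\,(D'w)(s,0)\,d\mu(w).
\]
If $D$ is null for this form, then $(Dw)(s,0)=0$ on the support of $\mu$, so $(Dv)(s,\cdot)=0$. In particular the form is definite on the span of $\partial_x$ and $\partial_t$, and $B(s)>0$.

The chain rule applied to \eqref{eq:warp} gives a linear map $\Psi$ of $\mathcal V_l$ with $(Du)(s,t)=((\Psi D)v)(s,t)$ for all $t$. With $\alpha=1+a'(s)$, it satisfies
\[
\Psi(\partial_x^i\partial_t^j)=\big(\alpha\partial_x+b'(s)\partial_t\big)^i\partial_t^j+\text{lower-order terms},
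\]
with no lower-order terms when $i+j=1$. Since $u$ and $v$ have the same time averages, $\Psi$ preserves the form. Its determinant on the span of $\partial_x$ and $\partial_t$ is $\alpha$, so $\alpha=\pm1$.

If $\alpha=1$, then $\Psi$ is unipotent. A unipotent orthogonal map is the identity, so $\Psi D-D$ is null for every $D$. As $l$ is arbitrary, all derivatives of $u$ and $v$ agree at $(s,0)$. Then $u=v$, which is excluded on $G_0$.

Hence $\alpha=-1$. The identity $\langle\Psi\partial_x,\Psi\partial_t\rangle=\langle\partial_x,\partial_t\rangle$ gives $b'(s)B(s)=2A(s)$. Since $u_x=-v_x+b'(s)v_t$ at $x=s$, we conclude that $\Theta^2_t(s,u,v)=0$ almost surely on $G_0$.

\emph{Step 3: no reversal is possible.} Apply \eqref{eq:continue} to the $\Theta^2_t$, and compute $u_x$ from \eqref{eq:warp}. This gives
\[
B\,(2+a')\,v_x+(Bb'-2A)\,v_t=0,
\]
where the coefficients are evaluated at $x$, and $v_x,v_t$ at $(x+a(x),t+b(x))$. Taking $t=t_1,t_2$ shows that $a'=-2$ and $b'=2A/B$ near $s$. Thus $u(x,t)=v(2s-x,t+b(x))$ there. Averaging $u_t^2$ and $u_xu_t$ in time gives
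\[
B(x)=B(2s-x),\qquad A(x)=-A(2s-x)+2A(x).
\]
Both functions are even about $s$, so $A'(s)=B'(s)=0$. This holds for a set of $s$ of positive measure, so $A$ and $B$ are constant. With $\beta=2A/B$, analytic continuation yields
\begin{equation}
u(x,t)=v\big(2s-x,\ t+\beta(x-s)\big)\quad\text{for all }(x,t)\in\Rb^2 .
\label{eq:mirror}
\end{equation}

If $\beta=0$, then $u$ solves \eqref{eq:ks} with both signs of the nonlinear term. Hence $uu_x=0$ and $u=0$, which is impossible because $\mu$ is not an equilibrium.

If $\beta\ne0$, periodicity in $x$ makes $v$ periodic in time with period $|\beta|L$. The support of $\mu$ is then a single periodic orbit containing $u$ and $v$. The transformation in \eqref{eq:mirror} preserves this orbit for uncountably many $s$. Composing the transformations for $s$ and $s'$ gives a spatial translation by $2(s'-s)$ together with a time shift. The closed group of translations preserving the orbit is therefore infinite, and so it is the whole circle. But then $v_x$ is tangent to the orbit and parallel to $v_t$, a contradiction. Hence $\Pb(G_0)=0$.
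\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:ks} and~\ref{thm:kol}]
In each case we apply Proposition~\ref{prop:latent}. For Theorem~\ref{thm:ks}(a), its hypotheses follow from Propositions~\ref{prop:tangent} and~\ref{prop:one}. For Theorem~\ref{thm:ks}(b), they follow from Propositions~\ref{prop:tangent} and~\ref{prop:five}. For Theorem~\ref{thm:kol}, they follow from Lemma~\ref{lem:hautus} and Proposition~\ref{prop:neutral}.
\end{proof}

\subsection{Forecasting with a finite network}
\label{sec:forecast}

At the inertial manifold dimension, a network running in closed loop can reproduce the exact latent model to any accuracy over a finite horizon. We use
\begin{equation}
\hat F(z)=W_{\mathrm{out}}\tanh(W_{\mathrm{in}}z+\mathbf b),
\label{eq:net}
\end{equation}
which is the echo state network of \cite{wkm} with zero adjacency matrix and unit leaking rate.

\begin{corollary}\label{cor:net}
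In either case of Theorem~\ref{thm:ks}, take $r=N$ and an encoder satisfying (i)--(iii). For every $\varepsilon>0$ and all sufficiently large $K$, there is a network \eqref{eq:net} with the following properties on a set of states $u$ of measure greater than $1-\varepsilon$. Its autonomous orbit from $z_0=\Enc(u)$ stays within $\varepsilon$ of $z_0,\dots,z_K$, and
\[
\Big|\frac1{K\Delta t}\ln\sigma_i\big(d\hat F^K(z_0)\big)-\lambda_i\Big|<\varepsilon,\qquad i=1,\dots,N .
\]
\end{corollary}

\begin{proof}
For large $K$, the error in \eqref{eq:spectrum} is below $\varepsilon/2$ on a set of measure greater than $1-\varepsilon/2$. Choose a compact set $Z$ with $\mu(Z)>1-\varepsilon/(2K+2)$ on which $\Enc$ is injective and $d\Enc|_{T_u\Man}=O(u)$ is invertible. Then $\Enc$ is a diffeomorphism from a neighborhood $U$ of $Z$ in $\Man$ onto an open subset of $\Rb^N$. Multiplying $\Enc\circ\Phi_{\Delta t}\circ(\Enc|_U)^{-1}$ by a cutoff gives a $C^1$ map $\tilde F$ of $\Rb^N$ with $\tilde F=F$ and $d\tilde F=J$ on $\Enc(Z)$.

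On a compact set of measure greater than $1-\varepsilon$, the error bound holds and the first $K+1$ sampled states lie in $Z$. There $d\tilde F^K$ is the invertible product in \eqref{eq:spectrum}. By continuity and compactness, every map sufficiently $C^1$-close to $\tilde F$ on a large ball has the required properties. Networks of the form \eqref{eq:net} are dense in $C^1$ on compact sets \cite{hornik}.
\end{proof}

The conclusions are strict inequalities on a compact set. They therefore persist when the lags are rounded to a sufficiently fine uniform sampling grid.

%=====================================================================
\section{Discussion}
\label{sec:discussion}

For exact measurements, a larger KS attractor needs more readings and a larger latent state, but it does not need more sensors. Five random sensors always suffice. Away from equilibria, one suffices when no leading exponent is more than double. This answers the sensor budget question of \cite{wkm} at the level of what the measurements determine. It also replaces the appeal to a generic observable by a proof for point sensors. For Kolmogorov flow, the Reynolds number enters our bound only through the multiplicities of the exponents.

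Several limitations remain. The condition $m\le2$ is supported by computation for the chaotic attractor at $L=22$, but we have not proved it for that attractor or for turbulent Kolmogorov flow. We do not know whether Theorem~\ref{thm:ks}(a) holds without it. Our conclusions concern almost every state of a given ergodic measure, whereas the four-point theorem of \cite{kr} separates all states on the attractor. The exact decoder is only shown to be measurable, and the smooth realization in Corollary~\ref{cor:net} uses the inertial manifold dimension and a finite horizon.

Finally, the proofs give no bound on the condition number of $O(u)$. A single sensor may respond very weakly to distant structures, so with noisy data additional sensors may still be needed. We have also not shown that gradient descent or ridge regression finds the models constructed here. How conditioning depends on the sensor count, the window length and the domain size is the natural next question.

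%=====================================================================
\appendix
\section{Itineraries determine the hyperbolic coordinates}
\label{app:coding}

We prove Lemma~\ref{lem:coding}. The partition is Ma\~n\'e's return-time construction \cite{mane}, and the cone argument is standard in smooth ergodic theory \cite{ly}. We work on an invariant set of full measure.

\paragraph{Choice of $\Gamma$.}
Let $H=H^+(v)\oplus H^0(v)\oplus H^-(v)$ be the splitting by the sign of the exponents, with projections $\pi^+_v,\pi^0_v,\pi^-_v$. Choose $\chi>0$ such that every nonzero exponent of $f$ exceeds $3\chi$ in modulus. By (P3), there are a set $\Gamma$ of positive measure and constants $C_0$ and $n_0$, with $e^{\chi n_0}\ge4$, such that the following hold for $v\in\Gamma$ and $n\ge n_0$. The projections have norm at most $C_0$, and unit vectors $w$ satisfy
\begin{equation}
\begin{aligned}
\|df^n(v)w\|&\ge e^{3\chi n} &&\text{in }H^+(v),\\
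e^{-\chi n}\le\|df^n(v)w\|&\le e^{\chi n} &&\text{in }H^0(v),\\
\|df^n(v)w\|&\le e^{-3\chi n} &&\text{in }H^-(v).
\end{aligned}
\label{eq:rates}
\end{equation}

We shrink $\Gamma$, keeping its measure positive. Finite-rank operators form a separable set in norm, so we can arrange $\|\pi^0_v-\pi\|\le1/6$ on $\Gamma$ for one operator $\pi$ of rank $m_0$. In case (b), we also arrange $\|av_x+bv_t\|\ge|(a,b)|/C_0$. Since $\mu$ is nonatomic and $f$ is ergodic, we can finally arrange that the return time $R$ to $\Gamma$ is at least $n_0$. For $v\in\Gamma$, put
\[
|h|_v=\max\big(\|\pi^+_vh\|,\|\pi^0_vh\|,\|\pi^-_vh\|\big),\qquad\text{so that}\qquad\|h\|/3\le|h|_v\le C_0\|h\| .
\]

\paragraph{The partition.}
The first two derivatives of $f$ are bounded near $\Att$. Hence there is $\Lambda\ge e^{3\chi}$ such that, for $v\in\Att$, $n\geq1$ and $\|h\|\le\Lambda^{-n}$,
\begin{equation}
\|df^n(v)\|\le\Lambda^n,\qquad\|f^n(v+h)-f^nv-df^n(v)h\|\le\Lambda^n\|h\|^2 .
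\label{eq:taylor}
\end{equation}
Fix a small $\delta>0$. Let $\Att\setminus\Gamma$ be one cell of $\mathcal Q$, and divide each set $\{v\in\Gamma:R(v)=k\}$ into cells of diameter at most $\delta\Lambda^{-2k}$. By finiteness of the box-counting dimension, $e^{Ck}$ cells suffice. Kac's formula $\sum_kk\,\mu(v\in\Gamma:R(v)=k)=1$ then shows that $\mathcal Q$ has finite entropy.

Let $v\in\Gamma$ and $Q_n(v')=Q_n(v)$. Let $\nu$ be the smaller of the numbers of visits of $v$ to $\Gamma$ during $[1,n]$ and during $[-n,-1]$. Put $\kappa=\frac12\mu(\Gamma)\ln2$. By the ergodic theorem, $2^{-\nu}\le\eta_n$ for all $n\ge n_1(v)$. For $|j|\le\nu$, write $v_j,v'_j$ for the two states at the $j$th visit, and put $R_j=R(v_j)$. Then $\|v'_j-v_j\|\le\delta\Lambda^{-2R_j}$.

\paragraph{The cone estimate.}
Put $q_j=e^{\chi R_j}\ge4$ and abbreviate $|h_j|_{v_j}$ to $|h_j|$. Suppose vectors $h_j$ satisfy $|h_j|\le1$ for $|j|\le\nu$, and
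\begin{equation}
\big|h_{j+1}-df^{R_j}(v_j)h_j\big|_{v_{j+1}}\le q_j^{-3}|h_j|,\qquad-\nu\le j<\nu .
\label{eq:pseudo}
\end{equation}
We claim that
\begin{equation}
|h_0|\le\max\big(\|\pi^0_vh_0\|,\ 2^{-\nu}\big).
\label{eq:cone}
\end{equation}
We may assume $h_0\ne0$.

If $|h_j|$ is attained by the $+$ component, then by \eqref{eq:rates} the $+$ component of $h_{j+1}$ has norm at least $(q_j^3-q_j^{-3})|h_j|$. The other two have norm at most $(q_j+q_j^{-3})|h_j|$. So the $+$ component remains largest, and the norm at least doubles. Starting from $j=0$, this gives $|h_0|\le2^{-\nu}$.

If $|h_{j+1}|>0$ is attained by the $-$ component, then $|h_{j+1}|\le2q_j^{-3}|h_j|$. Were $|h_j|$ attained by the $+$ or $0$ component, we would have $|h_{j+1}|\ge(q_j^{-1}-q_j^{-3})|h_j|$, which is larger. So the $-$ component remains largest backward in time, and the norm at least doubles at each backward step. Starting from $h_0$, this again gives $|h_0|\le2^{-\nu}$. In the remaining case $|h_0|=\|\pi^0_vh_0\|$, which proves \eqref{eq:cone}.

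\paragraph{Proof of (a).}
Take $h_j=v'_j-v_j$. By \eqref{eq:taylor}, the left side of \eqref{eq:pseudo} is at most $3C_0\delta\Lambda^{-R_j}|h_j|$, so \eqref{eq:pseudo} holds for small $\delta$. Then \eqref{eq:cone} gives
\[
\|h_0\|\le3\|\pi^0_vh_0\|+3\eta_n\le3\|\pi h_0\|+\tfrac12\|h_0\|+3\eta_n,
\]
which is (a).

\paragraph{Proof of (b).}
For $y\in\Gamma$ and $y'\in\Att$, consider the map $g\mapsto\pi^0_y(gy'-y)$. At $g=0$ and $y'=y$, its derivative is an isomorphism onto $H^0(y)$ with inverse bounded by $C_0$. The derivative is uniformly continuous in $(g,y')$. The inverse function theorem therefore gives $\rho,\rho'>0$, independent of $y$, such that for $\|y'-y\|\le\rho'$ the map has exactly one zero with $|g|\le\rho$. This zero satisfies
\begin{equation}
|g|\le C\|\pi^0_y(y'-y)\| .
\label{eq:slice}
\end{equation}

Let $g_j$ be the zero for $(v_j,v'_j)$, and take $h_j=g_jv'_j-v_j$. Then $\pi^0_{v_j}h_j=0$ and $\|h_j\|\le C\delta\Lambda^{-2R_j}$. Shifts commute with $f$, so
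\[
g_jv'_{j+1}=v_{j+1}+df^{R_j}(v_j)h_j+e_j,\qquad\|e_j\|\le C\delta\Lambda^{-R_j}\|h_j\| .
\]
The middle term has no neutral component. By \eqref{eq:slice}, the zero $\tilde g$ for the pair $(v_{j+1},g_jv'_{j+1})$ satisfies $|\tilde g|\le C\|e_j\|$. For small $\delta$, uniqueness gives $g_{j+1}=g_j+\tilde g$. Since the generators of the shifts are bounded on $\Att$,
\[
\|h_{j+1}-df^{R_j}(v_j)h_j\|\le C\|e_j\| .
\]
The constants here do not depend on $\delta$, so \eqref{eq:pseudo} again holds for small $\delta$. Now \eqref{eq:cone} gives $\|g_0v'-v\|\le3\eta_n$, and \eqref{eq:slice} gives $|g_0|\le C\|v'-v\|$. \qed

%=====================================================================
\begin{thebibliography}{99}
\small

\bibitem{pathak} J.~Pathak, Z.~Lu, B.~R. Hunt, M.~Girvan and E.~Ott. Using machine learning to replicate chaotic attractors and calculate Lyapunov exponents from data. \emph{Chaos} 27:121102, 2017.

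\bibitem{ozalp} E.~\"Ozalp, G.~Margazoglou and L.~Magri. Reconstruction, forecasting, and stability of chaotic dynamics from partial data. arXiv:2305.15111, 2023.

\bibitem{wkm} J.~P. Williams, J.~N. Kutz and K.~Manohar. Replicating chaotic dynamics from sparse sensors with recurrent latent states. arXiv:2611.23434, 2026.

\bibitem{takens} F.~Takens. Detecting strange attractors in turbulence. In \emph{Lecture Notes in Mathematics} 898, pages 366--381. Springer, 1981.

\bibitem{syc} T.~Sauer, J.~A. Yorke and M.~Casdagli. Embedology. \emph{J. Stat. Phys.} 65:579--616, 1991.

\bibitem{bgs} K.~Bara\'nski, Y.~Gutman and A.~\'Spiewak. A probabilistic Takens theorem. \emph{Nonlinearity} 33:4940--4966, 2020.

\bibitem{kkz} V.~Kalantarov, A.~Kostianko and S.~Zelik. Determining functionals and finite-dimensional reduction for dissipative PDEs revisited. arXiv:2111.04125, 2021.

\bibitem{spiewak} A.~\'Spiewak. On the regularity of time-delayed embeddings with self-intersections. arXiv:2505.06712, 2025.

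\bibitem{nv} R.~Navarrete and D.~Viswanath. Delay embedding of periodic orbits using a fixed observation function. arXiv:1710.00128, 2017.

\bibitem{frank} N.~B. Frank, J.~L. Pughe-Sanford and S.~J. Grauer. Degree-of-freedom and optimization-dynamic effects on the observability of Kuramoto--Sivashinsky systems. arXiv:2511.13643, 2025.

\bibitem{tong} Y.~Tong and P.~Chen. From sparse sensors to continuous fields: STRIDE for spatiotemporal reconstruction. arXiv:2602.04201, 2026.

\bibitem{fk} C.~Foias and I.~Kukavica. Determining nodes for the Kuramoto--Sivashinsky equation. \emph{J. Dynam. Differential Equations} 7:365--373, 1995.

\bibitem{kr} I.~Kukavica and J.~C. Robinson. Distinguishing smooth functions by a finite number of point values, and a version of the Takens embedding theorem. \emph{Physica D} 196:45--66, 2004.

\bibitem{jt} D.~A. Jones and E.~S. Titi. Upper bounds on the number of determining modes, nodes, and volume elements for the Navier--Stokes equations. \emph{Indiana Univ. Math. J.} 42:875--887, 1993.

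\bibitem{fr} P.~K. Friz and J.~C. Robinson. Parametrising the attractor of the two-dimensional Navier--Stokes equations with a finite number of nodal values. \emph{Physica D} 148:201--220, 2001.

\bibitem{led} F.~Ledrappier. Some relations between dimension and Lyapounov exponents. \emph{Comm. Math. Phys.} 81:229--238, 1981.

\bibitem{er} J.-P. Eckmann and D.~Ruelle. Ergodic theory of chaos and strange attractors. \emph{Rev. Mod. Phys.} 57:617--656, 1985.

\bibitem{temam} R.~Temam. \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}. Springer, second edition, 1997.

\bibitem{henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.

\bibitem{cees1} P.~Collet, J.-P. Eckmann, H.~Epstein and J.~Stubbe. A global attracting set for the Kuramoto--Sivashinsky equation. \emph{Comm. Math. Phys.} 152:203--214, 1993.

\bibitem{ft} C.~Foias and R.~Temam. Gevrey class regularity for the solutions of the Navier--Stokes equations. \emph{J. Funct. Anal.} 87:359--369, 1989.

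\bibitem{cees2} P.~Collet, J.-P. Eckmann, H.~Epstein and J.~Stubbe. Analyticity for the Kuramoto--Sivashinsky equation. \emph{Physica D} 67:321--326, 1993.

\bibitem{ruelle} D.~Ruelle. Characteristic exponents and invariant manifolds in Hilbert space. \emph{Ann. of Math.} 115:243--290, 1982.

\bibitem{lianlu} Z.~Lian and K.~Lu. Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space. \emph{Mem. Amer. Math. Soc.} 206(967), 2010.

\bibitem{rt} R.~Rosa and R.~Temam. Inertial manifolds and normal hyperbolicity. \emph{Acta Appl. Math.} 45:1--50, 1996.

\bibitem{zelik} S.~Zelik. Inertial manifolds and finite-dimensional reduction for dissipative PDEs. \emph{Proc. Roy. Soc. Edinburgh A} 144:1245--1327, 2014.

\bibitem{cds} P.~Cvitanovi\'c, R.~L. Davidchack and E.~Siminos. On the state space geometry of the Kuramoto--Sivashinsky flow in a periodic domain. \emph{SIAM J. Appl. Dyn. Syst.} 9:1--33, 2010.

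\bibitem{sontag} E.~D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J. Nonlinear Sci.} 12:553--583, 2002.

\bibitem{hautus} M.~L.~J. Hautus. Controllability and observability conditions of linear autonomous systems. \emph{Indag. Math.} 31:443--448, 1969.

\bibitem{cm} R.~Conte and M.~Musette. Painlev\'e analysis and B\"acklund transformation in the Kuramoto--Sivashinsky equation. \emph{J. Phys. A} 22:169--177, 1989.

\bibitem{hornik} K.~Hornik. Approximation capabilities of multilayer feedforward networks. \emph{Neural Networks} 4:251--257, 1991.

\bibitem{mane} R.~Ma\~n\'e. A proof of Pesin's formula. \emph{Ergodic Theory Dynam. Systems} 1:95--102, 1981.

\bibitem{ly} F.~Ledrappier and L.-S. Young. The metric entropy of diffeomorphisms, I and II. \emph{Ann. of Math.} 122:509--574, 1985.

\end{thebibliography}
\end{document}
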